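\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\div{\mathrm{div}\,}
\def\vphi{\varphi}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\GG{\mathcal G}
\def\HH{\mathcal H}
\def\DD{\mathcal D}
\def\CC{\mathcal C}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remarks}

\title{Fractional Navier--Stokes limit for a nonlinear collisional kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the incompressible Navier--Stokes equations with fractional viscosity $(-\Delta)^{\alpha/2}$, $1<\alpha<2$, from a nonlinear, Galilean invariant BGK equation with heavy-tailed equilibria. The kinetic equation has global solutions for all data of finite relative entropy. In every dimension $N\ge2$ and for every $\alpha\in(1,2)$, well-prepared solutions converge strongly as long as the fluid solution is smooth. The main result is global in time and requires neither smallness nor regularity: along subsequences, the kinetic solutions converge to Leray solutions. For the model that conserves mass and momentum exactly, this is proved when $N\in\{2,3\}$ and $\alpha(2\alpha+1)>N+2$. It holds for all $N\geq 2$ and all $\alpha\in(1,2)$ if the density of the local equilibrium saturates at a fixed, arbitrarily large value. The proof combines Mellet's moments method with a compactness argument based on the fast particles, which replaces velocity averaging.
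\end{abstract}

\paragraph{Mathematics Subject Classification:} 76P05, 35Q30, 35B40, 35R11

\paragraph{Keywords:} Kinetic equations, BGK model, heavy tails, hydrodynamic limit, fractional Navier--Stokes equations, Leray solutions.

\section{Introduction}
This paper deals with the limit $\eps\to0$ in the nonlinear kinetic equation
\begin{equation}\label{eq:kin}
\left\{
\begin{array}{ll}
\eps^\alpha \pa_t f^\eps+\eps v\cdot\na_x f^\eps=M[f^\eps]-f^\eps\quad & x\in\TT^N,\ v\in\RR^N,\ t>0,\\[4pt]
f^\eps(0,x,v)=f^\eps_0(x,v) & x\in\TT^N,\ v\in\RR^N,
\end{array}\right.
\end{equation}
where $\TT^N=(\RR/2\pi\mathbb Z)^N$, $N\ge2$ and $1<\alpha<2$. The local equilibrium $M[f]$ is determined by the density $\rho$ and the mean velocity $u$ of $f$, and it decays like $|v|^{-N-\alpha}$. The example to keep in mind is the kappa distribution
\begin{equation}\label{eq:kappa}
M[f]=\kappa_0\big(\rho^{-2/\alpha}+|v-u|^2\big)^{-\frac{N+\alpha}2}.
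\end{equation}
We show that if $u$ is of order $\eps^{\alpha-1}$, then $\eps^{1-\alpha}u$ converges to a solution of the fractional Navier--Stokes system
\begin{equation}\label{eq:NS}
\pa_tU+\div(U\otimes U)+\na p+\kappa(-\Delta)^{\alpha/2}U=0,\qquad \div U=0 .
\end{equation}

For Maxwellian equilibria and the usual Laplacian, the passage from global solutions of kinetic equations to Leray solutions is the program of C.~Bardos, F.~Golse and C.D.~Levermore \cite{BGL}. It was carried out by L.~Saint-Raymond \cite{SR} for the BGK model, and by F.~Golse and L.~Saint-Raymond \cite{GS} for the Boltzmann equation. For small smooth data, P.~Gervais \cite{Ger} recently treated a large class of nonlinear collision operators. His equilibria have finite fourth moments, and the limiting viscosity is the classical one.

Fractional diffusion limits of linear kinetic equations go back to A.~Mellet, S.~Mischler and C.~Mouhot \cite{MMM} and to M.~Jara, T.~Komorowski and S.~Olla \cite{JKO}. A.~Mellet \cite{M} then introduced a moments method, based on an auxiliary test function, and suggested that it would be suited to nonlinear problems. The linear theory now includes degenerate collision frequencies \cite{BMP}, force fields \cite{AM}, boundaries \cite{CMP} and general classes of operators \cite{BM}.

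The problem of deriving fractional \emph{fluid} equations was raised by S.~Hittmeir and S.~Merino-Aceituno \cite{HM}. They obtained fractional Stokes and Stokes--Fourier systems from a linear BGK equation, and E.~Bouin, L.~Kanzler and C.~Mouhot \cite{BKM} extended the Stokes--Fourier limit to general linear operators. These limits contain no convection term. The system (\ref{eq:NS}) has been much studied for its own sake (see for instance \cite{CDD}), and B.~Epps and B.~Cushman-Roisin \cite{EC} obtained it formally from a BGK equation, as a turbulence model. We know of no rigorous kinetic derivation of (\ref{eq:NS}), even for small smooth data or short times.

\smallskip

Two things prevent us from following \cite{SR,GS}. First, the momentum flux $\int v\otimes v\,f^\eps\,dv$ is infinite. We deal with this by testing (\ref{eq:kin}) against $v\cdot\chi^\eps$, where $\chi^\eps$ solves the auxiliary equation of \cite{M},
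$$\chi^\eps-\eps v\cdot\na_x\chi^\eps=\vphi(t,x),$$
as was done in the linear case in \cite{HM}. The pressure, the convection and the fractional viscosity then all come from a single explicit function of $(\rho,u)$.

Second, the averaging lemmas used in \cite{SR,GS} give no compactness here. For the fluctuation $g^\eps$ of $f^\eps$, the entropy dissipation only bounds $(\eps^{\alpha-1}\pa_t+v\cdot\na_x)g^\eps$ by $\eps^{\alpha/2-1}$, which blows up. We use instead the particles of speed $K\gg1$. They travel a distance $\eps K$ between collisions, so at \emph{every} point most of them arrive from places where the gas is close to equilibrium. A large value of $u$ at that point therefore has a pointwise cost in entropy dissipation (Lemma \ref{lem:tail}). Using this at several scales $K$ rules out concentrations of kinetic energy.

\smallskip

Section \ref{sec:main} describes the model and states the results, first for smooth fluid solutions (Theorem \ref{thm:1}) and then for Leray solutions (Theorem \ref{thm:2}). They are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}. The appendix contains the elementary properties of the equilibria and the construction of solutions of (\ref{eq:kin}).

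\section{Main results}\label{sec:main}
We write $\la v\ra=(1+|v|^2)^{1/2}$, $\Lambda=(-\Delta)^{1/2}$ and
$$\theta=\eps^\alpha,\qquad \delta=\eps^{\alpha-1},$$
so that $\delta$ is the Mach number. The norm of $L^2(\TT^N)$ is $\|\cdot\|$, and $\PP$ is the orthogonal projection onto divergence free fields.

\subsection{The collision operator}
The equilibria are generalized Gibbs states, as in \cite{Bou,DMOS}:
$$M_{\mu,u}(v)=\Gamma\Big(\frac{|v-u|^2}2-\mu\Big),\qquad \mu\in\RR,\ u\in\RR^N.$$
We set $F=M_{0,0}$ and $G(v)=-\Gamma'(|v|^2/2)$, so that $\na F=-vG$.

\medskip
\noindent{\bf Assumptions (A1)} {\it The profile $\Gamma\in C^1(\RR)$ satisfies $\Gamma'<0$ and $\Gamma(+\infty)=0$. Both $\Gamma$ and $\Gamma'$ are bounded, and $\int F\,dv=1$.}

\medskip
\noindent{\bf Assumptions (A2)} {\it There are $\alpha\in(1,2)$ and $\kappa_0>0$ such that
$$|v|^{N+\alpha+2}G(v)\longrightarrow (N+\alpha)\kappa_0\quad\mbox{ as }|v|\to\infty .$$
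In particular $|v|^{N+\alpha}F(v)\to\kappa_0$.}

\medskip
The density $R(\mu)=\int M_{\mu,u}\,dv$ is a $C^1$ bijection of $\RR$ onto $(0,\infty)$, with $R'>0$ and $R(0)=1$. We fix $\rho_*\in(1,\infty]$. Given $f$, with moments $\rho_f=\int f\,dv$ and $j_f=\int vf\,dv$, we define
\begin{equation}\label{eq:M}
M[f]=M_{\mu,u},\qquad u=j_f/\rho_f,\qquad R(\mu)=\rho:=\min(\rho_f,\rho_*).
\end{equation}
For $\rho_*=\infty$ this is a BGK operator in the usual sense: it conserves mass and momentum. For $\rho_*<\infty$, collisions remove the mass in excess of the saturation density $\rho_*$, and the operator is unchanged wherever $\rho_f\le\rho_*$. In both cases it is Galilean invariant and does not depend on $\eps$.

For example, take $\Gamma(s)=\kappa_0(1+2s)^{-(N+\alpha)/2}$ for $1+2s\ge\rho_1^{-2/\alpha}$, with $\rho_1>1$ arbitrarily large, and extend $\Gamma$ so that (A1) holds. Then $M[f]$ is exactly (\ref{eq:kappa}) for all $\rho\le\rho_1$.

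For $0\le f\le\Gamma_\infty:=\sup\Gamma$, the relative entropy is defined by
$$h(z,v)=\int_{F(v)}^z\Big(\frac{|v|^2}2-\Gamma^{-1}(y)\Big)dy,\quad H[f]=\int_{\RR^N} h(f,v)\,dv,\quad \HH(f)=\int_{\TT^N}H[f]\,dx,$$
and the dissipation by $D(y,z)=(y-z)(\Gamma^{-1}(z)-\Gamma^{-1}(y))\ge0$. We check in the appendix that $M[f]$ is well defined when $H[f]<\infty$.

A \emph{solution} of (\ref{eq:kin}) is a function $0\le f\le \Gamma_\infty$, with $\HH(f(t))$ locally bounded, such that for all $t\ge 0$ and almost all $(x,v)$
\begin{equation}\label{eq:mild}
f(t,x,v)=e^{-t/\theta}f_0(x-tv/\delta,v)+\int_0^{t/\theta}e^{-s}M[f](t-\theta s,x-\eps sv,v)\,ds .
\end{equation}

\begin{proposition}\label{prop:ex}
Assume (A1), (A2), and let $0\le f_0\le\Gamma_\infty$ with $\HH(f_0)<\infty$. Then (\ref{eq:kin}) has a global solution. Every solution satisfies, for all $t\geq0$,
\begin{equation}\label{eq:H}
\HH(f(t))+\frac1\theta\int_0^t\!\!\int_{\TT^N}\Big[\int D(f,M[f])\,dv+(\rho_f-\rho)\Big(\mu+\frac{|u|^2}2\Big)\Big]dx\,dt'=\HH(f_0).
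\end{equation}
\end{proposition}
The last term in the bracket is nonnegative, since $\mu=R^{-1}(\rho_*)>0$ wherever $\rho_f\ne\rho$. We do not claim uniqueness, and the theorems below apply to any choice of solutions. On the data we only assume the following.

\medskip
\noindent{\bf Assumptions (A3)} {\it We have $0\le f_0^\eps\le\Gamma_\infty$,
$$\mathcal E_0:=\limsup_{\eps\to0}\delta^{-2}\HH(f_0^\eps)<\infty,$$
and $\delta^{-1}j_{f_0^\eps}$ converges in the sense of distributions to some $U_0\in L^2(\TT^N)$.}

\medskip
The data are \emph{well prepared} if $\div U_0=0$ and $\mathcal E_0=\frac12\|U_0\|^2$. For any divergence free $U_0\in L^2$, the data $f_0^\eps=F(v-\delta U_0(x))$ are well prepared, by Lemma \ref{lem:eq}(iii). Finally, we set
$$J^\eps=\frac1\delta\int_{\RR^N} vf^\eps\,dv,\qquad \kappa=\kappa_0\int_{\RR^N}\frac{w_1^2}{1+w_1^2}\,\frac{dw}{|w|^{N+\alpha}} .$$

\subsection{Smooth solutions of the limit equation}
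\begin{theorem}\label{thm:1}
Let $N\ge2$, $\alpha\in(1,2)$ and $\rho_*\in(1,\infty]$. Assume (A1)--(A3) with well-prepared data, and suppose that (\ref{eq:NS}) has a smooth solution $\bar U$ on $[0,T]\times\TT^N$ with $\bar U(0)=U_0$. Then any solutions $f^\eps$ of (\ref{eq:kin}) satisfy, for every $t\in[0,T]$,
$$J^\eps(t)\to\bar U(t)\ \mbox{ in }L^1(\TT^N),\qquad \frac{f^\eps(t)-F}{\delta}\to-\bar U(t)\cdot\na F\ \mbox{ in }L^1(\TT^N\times\RR^N).$$
\end{theorem}

\subsection{Global convergence to Leray solutions}
The main result makes no assumption on the solutions of (\ref{eq:NS}).

\begin{theorem}\label{thm:2}
Assume (A1)--(A3) and one of the following:
\begin{itemize}
\item[{\bf (B1)}] $\rho_*<\infty$, $N\ge2$ and $1<\alpha<2$;
\item[{\bf (B2)}] $\rho_*=\infty$, $N\in\{2,3\}$, $1<\alpha<2$ and $\alpha(2\alpha+1)>N+2$.
\end{itemize}
Let $f^\eps$ be any solutions of (\ref{eq:kin}). Then every sequence $\eps\to0$ has a subsequence along which $J^\eps$ converges weakly in $L^1((0,T)\times\TT^N)$, for all $T$, to a weak solution $U$ of (\ref{eq:NS}). The limit is weakly continuous from $[0,\infty)$ to $L^2(\TT^N)$, it satisfies $U(0)=\PP U_0$, and
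\begin{equation}\label{eq:Leray}
\frac12\|U(t)\|^2+\kappa\int_0^t\|\Lambda^{\alpha/2}U\|^2\,dt'\le\mathcal E_0\qquad\mbox{for all }t\ge0.
\end{equation}
For well-prepared data, (\ref{eq:Leray}) is Leray's energy inequality, so $U$ is a Leray solution with initial datum $U_0$.
\end{theorem}

\begin{remark}
(i) Condition (B2) reads $\alpha>\frac{\sqrt{33}-1}4\approx1.186$ for $N=2$, and $\alpha>\frac{\sqrt{41}-1}4\approx1.351$ for $N=3$. It is used only to show that regions where $\rho$ exceeds a negative power of $\eps$ carry no kinetic energy in the limit. We do not claim that it is sharp. For $\rho_*=\infty$ and smaller $\alpha$, we do not identify the limit beyond the lifespan of the smooth solution.

(ii) The viscosity $\kappa$ coincides with the diffusion coefficient found in \cite{MMM} for the linear relaxation towards $F$. The linearization of (\ref{eq:kin}) at $F$ is an equation of the type studied in \cite{HM}, with $G$ as the equilibrium.

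(iii) For a general Mach number $\delta$, the ratio of convection to viscosity is formally $\delta/\eps^{\alpha-1}$. The two balance at low Mach number only if $\alpha>1$. Thus $(1,2)$ is the whole range in which (\ref{eq:NS}) can be expected from (\ref{eq:kin}).
\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}
The proof has four steps: the a priori estimates, the auxiliary problem, the weak formulation, and the passage to the limit. Steps 1--3 and Propositions \ref{prop:Q} and \ref{prop:diss} use only (A1)--(A3), and they will serve again in Section \ref{sec:proof2}.

We write $X\les Y$ if $X\le CY$, where $C$ may depend on $N$, $\Gamma$, $\rho_*$, $T$, $\mathcal E_0$ and the test function, and $X\approx Y$ if $X\les Y\les X$. The parameter $\eps$ is always small enough. We drop it from $f$, $M=M[f]$, $\rho$, $\mu$, $u$, and we write $D=D(f,M)$.

\paragraph{Step 1: A priori estimates.}
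Let
$$P(\mu)=\int_0^\mu R(m)\,dm,\qquad \pi(\mu)=\mu R(\mu)-P(\mu),\qquad E=\frac12R(\mu)|u|^2+\pi(\mu).$$
Note that
\begin{equation}\label{eq:A}
M_{\mu,u}=\Gamma\Big(\frac{|v|^2}2-A\Big),\qquad A=\mu-\frac{|u|^2}2+u\cdot v .
\end{equation}
The following facts are proved in the appendix.

\begin{lemma}\label{lem:eq}
\begin{itemize}
\item[(i)] $R\approx\la\mu\ra^{N/2}$ for $\mu\ge0$ and $R\approx\la\mu\ra^{-\alpha/2}$ for $\mu\le0$. Moreover $M_{\mu,0}\les F+\one_{|v|^2\le4\mu}$, $\int|v|M_{\mu,0}\,dv\les R\la\mu\ra^{1/2}$ and $G\approx F/\la v\ra^2$.
\item[(ii)] $\pi+|P|\les|\mu|R$. Also $\pi\approx\mu^2$ for $|\mu|\le1$, and $\pi\approx|\mu|R$ for $|\mu|\ge1$. Hence $E\gtrsim\min(1,\mu^2+|u|^2)$, $R\les1+E$ and $|P|\les\sqrt E+E$.
\item[(iii)] $H[M_{\mu,u}]=E$ and $H[M[f]]\le H[f]$.
\item[(iv)] $h(z,v)\gtrsim\la v\ra^2\frac{(z-F)^2}{z+F}$. If $\min(y,z)\le2F(v)$, then $D(y,z)\gtrsim\la v\ra^2\frac{(y-z)^2}{y+z}$.
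\item[(v)] As $\eta\to0$, uniformly in $v\in\RR^N$ and $|A|\le\eta\la v\ra^2$,
$$-\Gamma'\big(\tfrac{|v|^2}2-A\big)=(1+o(1))\,G,\qquad \Gamma\big(\tfrac{|v|^2}2-A\big)-F=(1+o(1))\,GA .$$
\end{itemize}
\end{lemma}

Separating the cases $f\le2F$ and $f>2F$ in (iv), we get, for $0\le\psi\les\la v\ra^2$,
\begin{equation}\label{eq:mom}
\int\la v\ra^2(f-2F)_+dv\les H[f],\qquad \int|f-F|\psi\,dv\les\Big(H[f]\int G\psi^2dv\Big)^{1/2}+H[f].
\end{equation}
Separating $M\le4F$ and $M>4F$ gives in the same way
\begin{equation}\label{eq:Mf}
|M-f|\les\sqrt{GD}+\la v\ra^{-2}D\qquad\mbox{wherever }f\le2F.
\end{equation}
By (\ref{eq:H}) and (A3), we have $\int E\,dx\le\HH(f(t))\les\delta^2$ for all $t$, and
\begin{equation}\label{eq:bounds}
\int_0^\infty\!\!\int_{\TT^N}\Big[\int D\,dv+(\rho_f-\rho)(1+|u|)\Big]dx\,dt\les\theta\delta^2 .
\end{equation}
Define
$$\GG=\{(t,x):E\le\delta\},\qquad U^\eps=\one_\GG\,u/\delta,\qquad \sigma^\eps=\one_\GG\,\mu/\delta .$$
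On $\GG$ we have $|\mu|+|u|\les\sqrt E\le\sqrt\delta$ and $\rho=\rho_f$. So $U^\eps$ and $\sigma^\eps$ are bounded in $L^2(\TT^N)$, uniformly in $t$. Each time slice of $\GG^c$ has measure $O(\delta)$. By (\ref{eq:mom}) with $\psi=\la v\ra$, the integral of $|P|+\int\la v\ra(|f-F|+|M-F|)\,dv$ over such a slice is $O(\delta^{3/2})$. Consequently, in $L^1(\TT^N)$ and uniformly in $t$, we have $\rho\to1$ and
\begin{equation}\label{eq:equiv}
J^\eps-U^\eps\to0,\quad \frac{\rho u}\delta-U^\eps\to0,\quad \frac{\rho_f-1}\delta-R'(0)\sigma^\eps\to0,\quad \frac{P}\delta-\sigma^\eps\to0 .
\end{equation}
Integrating (\ref{eq:kin}) in $v$ and using (\ref{eq:bounds}), we also find
\begin{equation}\label{eq:mass}
\delta\,\pa_t\frac{\rho_f-1}\delta+\div J^\eps=\frac{\rho-\rho_f}\theta=O(\delta^2)\quad\mbox{in }L^1((0,\infty)\times\TT^N).
\end{equation}

\paragraph{Step 2: The auxiliary problem.}
Let $\vphi$ be a smooth vector field on $[0,T]\times\TT^N$. Following \cite{M}, set
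$$\chi^\eps(t,x,v)=\int_0^\infty e^{-z}\vphi(t,x+\eps vz)\,dz,$$
which solves $\chi^\eps-\eps v\cdot\na_x\chi^\eps=\vphi$. Omitting the variables $(t,x)$, we have
$$v\cdot(\chi^\eps-\vphi)=\eps^{-1}B(\eps v),\qquad B(w)=w\cdot\int_0^\infty e^{-z}[\vphi(x+zw)-\vphi(x)]\,dz .$$
The last integral is bounded together with all its derivatives in $w$, and it equals $(w\cdot\na)\vphi+O(|w|^2)$. Therefore, for all $w\in\RR^N$,
\begin{equation}\label{eq:B}
\begin{array}{c}
|B(w)|+|\beta(w)|\les\min(|w|^2,|w|),\quad\mbox{where }\beta(w)=\frac12\big(\na B(w)+\na B(-w)\big),\\[5pt]
|B(w)-w\otimes w:\na\vphi|\les|w|^3,\qquad |\na^2B(w)-\na^2B(0)|\les|w| .
\end{array}
\end{equation}
Since $\int G\min(|v|^4,|v|^2\eps^{-2})\,dv\les\eps^{\alpha-2}$, estimate (\ref{eq:mom}) gives
\begin{equation}\label{eq:Bmom}
\eps^{-2}\int|f-F|\,|B(\eps v)|\,dv\les\eps^{\alpha/2-1}H[f]^{1/2}+H[f],
\end{equation}
and the same holds with $M$ in place of $f$. We define the modified momentum $\tilde J^\eps$ by the first equality below; the second one follows from (\ref{eq:Bmom}):
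\begin{equation}\label{eq:Jt}
\la\tilde J^\eps,\vphi\ra:=\frac1\delta\iint(f-F)\,v\cdot\chi^\eps\,dv\,dx=\int J^\eps\cdot\vphi\,dx+O(\eps^{\alpha/2}).
\end{equation}

\paragraph{Step 3: Weak formulation.}
We multiply the equation for $f-F$ by $v\cdot\chi^\eps/(\theta\delta)$ and integrate. This is legitimate because $\chi^\eps$ and $\eps v\cdot\na_x\chi^\eps$ are bounded, and $f$ and $M$ have finite first moments. Since $\theta\delta=\eps\delta^2$, we obtain
\begin{equation}\label{eq:weak}
\Big[\la\tilde J^\eps,\vphi\ra\Big]_0^t-\int_0^t\la\tilde J^\eps,\pa_t\vphi\ra=\frac1{\delta^2}\int_0^t\!\!\int Q^\eps(\vphi)-\frac1{\theta\delta}\int_0^t\!\!\int(\rho_f-\rho)\,u\cdot\vphi ,
\end{equation}
where
$$Q^\eps(\vphi)=\eps^{-2}\int_{\RR^N}(M_{\mu,u}-F)\,B(\eps v)\,dv .$$
The last term of (\ref{eq:weak}) is $O(\delta)$ by (\ref{eq:bounds}). The term $Q^\eps$ depends on $f$ only through $(\mu,u)$, and it can be expanded for all values of these variables.

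\begin{proposition}\label{prop:Q}
Let $\zeta=\eps(1+|u|+|\mu|^{1/2})$ and $\omega=\min(1,\zeta)^{\alpha-1}$. Then
$$Q^\eps(\vphi)=P(\mu)\,\div\vphi+\rho\,u\otimes u:\na\vphi-\delta^2\,U^\eps\cdot\mathcal L\vphi+o(1)\big(\delta\sqrt E+E\big)+O(\omega E),$$
uniformly in $(t,x,\mu,u)$, where $\mathcal L\vphi=-\kappa_0\int\beta(w)|w|^{-N-\alpha}dw$ is bounded. If $\div\vphi=0$, then $\mathcal L\vphi=\kappa\Lambda^\alpha\vphi$.
\end{proposition}

The proof is given at the end of this section. For $\vphi=\vphi(x)$ divergence free, the proposition shows that $\delta^{-2}\int Q^\eps(\vphi)\,dx$ is bounded. So $\la\tilde J^\eps,\vphi\ra$ is uniformly Lipschitz in $t$, up to an error $O(\delta)$. By Ascoli's theorem, (\ref{eq:equiv}) and (\ref{eq:Jt}), along a subsequence,
\begin{equation}\label{eq:conv}
\PP U^\eps(t)\rightharpoonup U(t)\quad\mbox{weakly in $L^2(\TT^N)$, locally uniformly in $t\ge 0$}.
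\end{equation}
The limit is weakly continuous and $U(0)=\PP U_0$. By (\ref{eq:mass}), $\div U^\eps\to0$ in the sense of distributions, so $U^\eps\rightharpoonup U$ weakly-$*$ in $L^\infty(0,\infty;L^2)$. For divergence free $\vphi(t,x)$, (\ref{eq:weak}) now becomes
\begin{multline}\label{eq:weak2}
\Big[\int U\cdot\vphi\,dx\Big]_0^t-\int_0^t\!\!\int U\cdot(\pa_t\vphi-\kappa\Lambda^\alpha\vphi)\\
=\frac1{\delta^2}\int_0^t\!\!\int\rho\,u\otimes u:\na\vphi+O\Big(\frac1{\delta^2}\int_0^t\!\!\int\omega E\Big)+o(1).
\end{multline}

\paragraph{Step 4: Passage to the limit.}
We need to know that the entropy dissipation controls the viscous dissipation, with the exact constant.

\begin{proposition}\label{prop:diss}
Along the subsequence (\ref{eq:conv}), for all $t\ge0$,
$$\limsup_{\eps\to0}\delta^{-2}\HH(f(t))+\kappa\int_0^t\|\Lambda^{\alpha/2}U\|^2dt'\le\mathcal E_0 .$$
\end{proposition}

Granting this, we conclude by the relative entropy method (see \cite{SR2}). Let
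\begin{align*}
\mathcal R^\eps(t)&=\frac1{\delta^2}\int\big(H[f]-E+\pi\big)dx+\frac12\int\rho\Big|\frac u\delta-\bar U\Big|^2dx\\
&=\frac{\HH(f)}{\delta^2}-\int\frac{\rho u}\delta\cdot\bar U\,dx+\frac12\int\rho|\bar U|^2dx .
\end{align*}
These functions are nonnegative and uniformly bounded. Set $\mathcal R=\limsup\mathcal R^\eps$.

Where $E\le1$, the pair $(\mu,u)$ is bounded and so $\omega\les\delta$. Where $E>1$, we use $\rho\les E$ and $\delta^{-2}E\le\delta^{-2}\pi+\rho|u/\delta-\bar U|^2+\rho|\bar U|^2$. This gives $\delta^{-2}\int\omega E\,dx\les\mathcal R^\eps+\delta$. We now take $\vphi=\bar U$ in (\ref{eq:weak2}) and write
$$\frac{\rho\, u\otimes u}{\delta^2}=\rho\Big(\frac u\delta-\bar U\Big)^{\otimes2}+\frac{\rho u}\delta\otimes\bar U+\bar U\otimes\frac{\rho u}\delta-\rho\,\bar U\otimes\bar U .$$
Using (\ref{eq:equiv}), $\div U=\div\bar U=0$ and Fatou's lemma, we get
$$\int U(t)\cdot\bar U(t)\,dx-\|U_0\|^2=\int_0^t\!\!\int U\cdot(\pa_t\bar U+\bar U\cdot\na\bar U-\kappa\Lambda^\alpha\bar U)+O\Big(\int_0^t\mathcal R\Big).$$
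By (\ref{eq:NS}), the double integral equals $-2\kappa\int_0^t\!\int U\cdot\Lambda^\alpha\bar U$. Combining this with Proposition \ref{prop:diss} and the energy equality for $\bar U$ yields
$$\mathcal R(t)+\kappa\int_0^t\|\Lambda^{\alpha/2}(U-\bar U)\|^2dt'\les\int_0^t\mathcal R\,dt' .$$
Hence $\mathcal R=0$ on $[0,T]$. As the initial sequence was arbitrary, $\mathcal R^\eps(t)\to0$ for the whole family.

It follows that $U^\eps(t)\to\bar U(t)$ and $\sigma^\eps(t)\to0$ in $L^2$. Thus $J^\eps(t)\to\bar U(t)$ in $L^1$, and Lemma \ref{lem:eq}(v) gives $\one_\GG(M-F)/\delta\to G\,v\cdot\bar U$ in $L^1_{x,v}$. On $\GG$, the functions $f$ and $M$ have the same moments. Since $\pa_zh(M,v)=A$ and $\pa_z^2h\gtrsim1/z$ (because $|\Gamma'|\les\Gamma$), we have there
$$H[f]-E=\int\big[h(f,v)-h(M,v)-A(f-M)\big]dv\gtrsim\int\frac{(f-M)^2}{f+M}\,dv .$$
So $\one_\GG(f-M)/\delta\to0$ in $L^1_{x,v}$. By Step 1, $\one_{\GG^c}(f-F)/\delta\to0$ as well. Theorem \ref{thm:1} follows, once the two propositions are proved.

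\begin{proof}[Proof of Proposition \ref{prop:Q}]
Suppose first that $\zeta\ge1$. Either $|\mu|^{1/2}\ge1/(3\eps)$, and then $\pi\gtrsim|\mu|^{1-\alpha/2}$; or else $|u|\ge1/(3\eps)$ and $\rho\gtrsim\eps^\alpha$. In both cases $E\gtrsim\eps^{\alpha-2}$, so (\ref{eq:Bmom}) gives $|Q^\eps|\les E$. Since $|P|+\rho|u|^2\les E$, $U^\eps=0$ and $\omega=1$, the expansion holds.

Now let $\zeta\le1$, so that $\zeta\le\omega$ and $\delta\le\omega$. We write $Q^\eps=I_1+I_2$ with
$$I_1=\eps^{-2}\!\int(M_{\mu,0}-F)B(\eps v)\,dv,\quad I_2=\eps^{-2}\!\int M_{\mu,0}\,[B(\eps v+\eps u)-B(\eps v)]\,dv .$$
We have $|v|^2\pa_\mu M_{\mu,0}=-v\cdot\na_vM_{\mu,0}$. Since $\alpha>1$, an integration by parts gives
$$\int|v|^{2+i}(M_{\mu,0}-F)\,dv=(N+i)\int_0^\mu\!\!\int|v|^iM_{m,0}\,dv\,dm,\qquad i=0,1 .$$
The function $M_{\mu,0}-F$ is radial and has constant sign. So (\ref{eq:B}) and Lemma \ref{lem:eq}(i) imply
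$$|I_1-P\,\div\vphi|\les\eps\int|v|^3|M_{\mu,0}-F|\,dv\les\eps|\mu|\,\rho\,\la\mu\ra^{1/2}\les\eps\sqrt E+\zeta E ,$$
and we note that $\eps=o(\delta)$. Next, Taylor's formula and (\ref{eq:B}) give
$$B(\eps v+\eps u)-B(\eps v)=\eps u\cdot\na B(\eps v)+\eps^2u\otimes u:\na\vphi+O\big(\eps^3|u|^2(|v|+|u|)\big).$$
As $M_{\mu,0}$ is even, it follows that
$$I_2=\delta\,u\cdot\ell+\rho\,u\otimes u:\na\vphi+O(\zeta E),\qquad \ell=\int\eps^{-N-\alpha}M_{\mu,0}(w/\eps)\,\beta(w)\,dw .$$
The function $\min(|w|^2,|w|)|w|^{-N-\alpha}$ is integrable because $1<\alpha<2$. There are three cases.
\begin{itemize}
\item If $|\mu|\le1$, then $\ell\to-\mathcal L\vphi$ uniformly, by (A2) and dominated convergence, and $|u|\les\sqrt E$. On $\GG$ this gives $\delta u\cdot\ell=-\delta^2U^\eps\cdot\mathcal L\vphi+o(1)\delta\sqrt E$. Outside $\GG$ it gives $\delta|u\cdot\ell|\les\sqrt\delta\,E$.
\item If $\mu\le-1$, then $|\ell|\les1$ and $\delta|u|\approx(\eps|\mu|^{1/2})^{\alpha-1}\rho|u||\mu|^{1/2}\les\omega E$.
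\item If $\mu\ge1$, then $|\ell|\les1+\eps^{2-\alpha}\rho\mu$ by Lemma \ref{lem:eq}(i). Hence $\delta|u\cdot\ell|\les(\delta+\eps\mu^{1/2})\rho|u|\mu^{1/2}\les\omega E$.
\end{itemize}
This proves the expansion.

Finally, let $\vphi=\xi e^{ik\cdot x}$ with $\xi\cdot k=0$, and let $q(y)=y^2/(1+y^2)$. The odd part of $B$ is $-(w\cdot\vphi)\,q(k\cdot w)$, so
$$\beta=-q(k\cdot w)\,\vphi-(w\cdot\vphi)\,q'(k\cdot w)\,k .$$
The second term is odd in the component of $w$ orthogonal to $k$, and does not contribute to $\mathcal L\vphi$. The first gives $\mathcal L\vphi=\kappa|k|^\alpha\vphi$. A general divergence free field is treated by summing its Fourier series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
The viscous dissipation is produced by velocities of order $1/\eps$. Fix a compact annulus $\Omega\subset\RR^N\setminus\{0\}$, on which constants may depend in this proof. For $w\in\Omega$ and $v=w/\eps$, set
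\begin{equation}\label{eq:resc}
\gamma=\frac{\delta G(v)}\eps,\qquad g=\frac{f-F}\gamma,\qquad m=\frac{M-F}\gamma,\qquad d=\frac{GD}{\gamma^2}.
\end{equation}
Then $\gamma\approx\theta F$ and $(\theta\pa_t+w\cdot\na_x)g=m-g$. By (A2),
\begin{equation}\label{eq:jac}
\frac{D\,dv}{\theta\delta^2}=(1+o(1))\,\frac{(N+\alpha)\kappa_0}{|w|^{N+\alpha+2}}\;d\;dw ,
\end{equation}
so $d$ is bounded in $L^1((0,t)\times\TT^N\times\Omega)$. All norms below are taken on this set. By (\ref{eq:A}) and Lemma \ref{lem:eq}(v),
\begin{equation}\label{eq:m}
\one_\GG\,m=w\cdot U^\eps+o(1)\big(|U^\eps|+|\sigma^\eps|\big),\qquad |\one_\GG\,m|\les\delta^{-1/2}.
\end{equation}

Let $\lambda=\delta^{-2/3}$, $\tilde g=\max(-\lambda,\min(g,\lambda))$ and $p^\eps=\one_\GG(m-\tilde g)$. On $\GG$, the number $\tilde f=F+\gamma\tilde g$ lies between $f$ and $M$, so $D\ge D(\tilde f,M)$. Since $\theta\lambda\to0$, both $\tilde f$ and $M$ equal $(1+o(1))F$ there. Lemma \ref{lem:eq}(v) then gives $D(\tilde f,M)=(1+o(1))(\tilde f-M)^2/G$, whence
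\begin{equation}\label{eq:p}
|p^\eps|^2\le(1+o(1))\,d .
\end{equation}
Let $p$ be any weak limit of $p^\eps$ in $L^2$. We have $\tilde g=\one_\GG m-p^\eps+\one_{\GG^c}\tilde g$, and the last term is $O(\lambda\delta)$ in $L^1$. So $\tilde g\rightharpoonup w\cdot U-p$. By the chain rule,
$$(\theta\pa_t+w\cdot\na_x)\tilde g=p^\eps-\one_{|g|\ge\lambda}\,p^\eps+\one_{\GG^c}\one_{|g|<\lambda}(m-g).$$
The second term on the right is bounded by $2|p^\eps|^2/\lambda$, because $|p^\eps|\ge\lambda/2$ on $\GG\cap\{|g|\ge\lambda\}$. By (\ref{eq:Mf}), the third is $O(\one_{\GG^c}\sqrt d+\theta d)$. Both tend to zero in $L^1$. Thus $w\cdot\na_x(w\cdot U-p)=p$, which determines the Fourier coefficients of $p$:
$$\hat p_k=\frac{ik\cdot w}{1+ik\cdot w}\,w\cdot\hat U_k,\qquad |\hat p_k|^2=q(k\cdot w)\,|w\cdot\hat U_k|^2 .$$
For real $\xi\perp k$, an integration by parts in the direction $\xi$ gives
$$(N+\alpha)\kappa_0\int\frac{q(k\cdot w)(w\cdot\xi)^2}{|w|^{N+\alpha+2}}\,dw=\kappa_0|\xi|^2\int\frac{q(k\cdot w)}{|w|^{N+\alpha}}\,dw=\kappa|k|^\alpha|\xi|^2 .$$
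We use (\ref{eq:jac}), (\ref{eq:p}) and weak lower semicontinuity, and then let $\Omega$ increase to $\RR^N\setminus\{0\}$. The result is
$$\liminf_{\eps\to0}\frac1{\theta\delta^2}\int_0^t\!\!\iint D\ge\kappa\int_0^t\|\Lambda^{\alpha/2}U\|^2dt' ,$$
and the proposition follows from (\ref{eq:H}).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}
We work along the subsequence (\ref{eq:conv}) and fix $T>0$. Since $\delta^{-2}\HH(f(t))\ge(\frac12-o(1))\|U^\eps(t)\|^2$, Proposition \ref{prop:diss} gives (\ref{eq:Leray}). It remains to pass to the limit in the right hand side of (\ref{eq:weak2}). The next two results exclude concentrations and spatial oscillations.

\begin{proposition}\label{prop:conc}
Under (B1) or (B2),
$$\int_0^T\!\!\int_{\TT^N}\Big(\rho|u|^2\one_{|u|>\delta^{2/3}}+\omega E\Big)dx\,dt=o(\delta^2).$$
\end{proposition}

Recall that $\rho\les1+E$. So the proposition implies that, uniformly over sets $S\subset(0,T)\times\TT^N$ of measure $O(\delta)$,
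\begin{equation}\label{eq:ui}
\delta^{-2}\iint_S\rho|u|^2\les o(1)+\delta^{-2/3}(|S|+\delta^2)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\Pi_n$ be the projection onto the Fourier modes $|k|\le n$. Then
$$\lim_{n\to\infty}\limsup_{\eps\to0}\int_0^T\|U^\eps-\Pi_nU^\eps\|^2\,dt=0 .$$
\end{lemma}

Let us first deduce the theorem. By (\ref{eq:ui}) with $S=\GG^c$, we may replace $\delta^{-2}\rho\,u\otimes u$ by $U^\eps\otimes U^\eps$ in (\ref{eq:weak2}). By Lemma \ref{lem:comp}, it is then enough to show, for fixed $\Pi=\Pi_n$ and divergence free $\vphi$, that
\begin{equation}\label{eq:quad}
\int_0^t\!\!\int\Pi U^\eps\otimes\Pi U^\eps:\na\vphi\longrightarrow\int_0^t\!\!\int\Pi U\otimes\Pi U:\na\vphi .
\end{equation}
The only obstacle comes from acoustic waves, which we treat by the argument of P.-L.~Lions and N.~Masmoudi \cite{LM}. Let
$$Y=(1-\PP)\Pi\tilde J^\eps,\qquad y=\Pi(\rho_f-1)/\delta,\qquad c_s^2=1/R'(0).$$
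The functions $Y(t)$ and $y(t)$ are bounded in a fixed finite dimensional space, and $Y$ is a gradient. By (\ref{eq:equiv}), (\ref{eq:Jt}) and (\ref{eq:conv}), we have $\Pi U^\eps=\Pi U+Y+o(1)$ uniformly, and $Y\rightharpoonup0$. Equation (\ref{eq:mass}), and equation (\ref{eq:weak}) multiplied by $\delta$ and combined with Proposition \ref{prop:Q}, give
$$\delta\pa_ty+\div Y=o(1),\qquad \delta\pa_tY+c_s^2\na y=o(1)\qquad\mbox{in }L^1((0,T)\times\TT^N).$$
Hence
$$\div(Y\otimes Y)=\tfrac12\na\big(|Y|^2-c_s^2y^2\big)-\delta\pa_t(yY)+o(1).$$
So $\int_0^t\!\int Y\otimes Y:\na\vphi\to0$, which proves (\ref{eq:quad}) and Theorem \ref{thm:2}.

\medskip

Proposition \ref{prop:conc} and Lemma \ref{lem:comp} both rest on a comparison of the local equilibria at the two ends of a free flight. For $t>2\theta$ and $0\le s\le2$, write
$$z_s=(t-\theta s,x-\eps sv),\qquad M^\flat=\min(M,2F),\qquad \Delta_s=|M^\flat(z_0,v)-M^\flat(z_s,v)| .$$

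\begin{lemma}\label{lem:flight}
Uniformly in $s\in[1,2]$, we have $\displaystyle\int_{2\theta}^T\!\iint\frac{\Delta_s^2}G\,dv\,dx\,dt\les\theta\delta^2$.
\end{lemma}
\begin{proof}
Let $f^\flat=\min(f,2F)$. Since $D\ge D(f^\flat,M^\flat)$, Lemma \ref{lem:eq}(iv) gives $(f^\flat-M^\flat)^2\les GD$. Along a characteristic, $|\frac{d}{d\tau}f^\flat(z_\tau,v)|=\one_{f<2F}|M-f|$. Using (\ref{eq:Mf}) and $0\le f^\flat\le2F$, we get
$$|f^\flat(z_0,v)-f^\flat(z_s,v)|\les\int_0^2\!\sqrt{GD(z_\tau,v)}\,d\tau+\min\Big(F,\ \la v\ra^{-2}\!\int_0^2D(z_\tau,v)\,d\tau\Big).$$
Since $\min(X,Y)^2\le XY$ and $F\la v\ra^{-2}\approx G$, it follows that
$$\frac{\Delta_s^2}G\les D(z_0,v)+D(z_s,v)+\int_0^2D(z_\tau,v)\,d\tau .$$
We conclude by integrating and using (\ref{eq:bounds}).
\end{proof}

In particular, the function
\begin{equation}\label{eq:DD}
\DD(t,x)=\int D\,dv+\int_1^2\!\!\int\frac{\Delta_s^2}G\,dv\,ds\quad\mbox{ satisfies }\quad\int_{2\theta}^T\!\!\int\DD\,dx\,dt\les\eps^\alpha\delta^2 .
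\end{equation}
Particles of speed $K$ measure the distance to equilibrium through
$$W_K=|u|+|\mu|/K .$$
We call a family of positive numbers $(K,V)=(K_\eps,V_\eps)$ \emph{admissible} if $K\to\infty$, $\eps K\le1$, $V/K\to0$, and
$$(\eps K)^{-N}\,\big|\{x:W_K(t,x)>V\}\big|\longrightarrow0\quad\mbox{ in measure on }(0,T).$$
The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:tail}
There is a constant $C_1$ with the following property. If $(K,V)$ is admissible, there are sets $I_\eps\subset(2\theta,T)$ with $|I_\eps|\to T$ such that, almost everywhere in $I_\eps\times\TT^N$, we have $\rho\gtrsim K^{-\alpha}$ and
\begin{equation}\label{eq:tail}
\min(W_K,K)^2+|u|^2\one_{\mu\le K^2}\les K^\alpha\DD\qquad\mbox{wherever }W_K>C_1V .
\end{equation}
\end{lemma}

By (\ref{eq:DD}), the integral of the right hand side of (\ref{eq:tail}) is $O((\eps K)^\alpha\delta^2)$.

\begin{proof}
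By admissibility there is $\eta_\eps\to0$ such that the set $\mathcal T$ of times at which $|\{W_K>V\}|>\eta_\eps(\eps K)^N$ has measure tending to zero. Let
$$S_t=\{s\in[1,2]:t-\theta s\notin\mathcal T\},\qquad I_\eps=\{t\in(2\theta,T):|S_t|\ge1/2\}.$$
By Fubini's theorem, $T-|I_\eps|\le2\theta+2|\mathcal T|\to0$.

Fix $t\in I_\eps$ and $x\in\TT^N$, and let $\CC=\{K\le|v|\le2K\}$. Since $\eps K\le1$, the map $v\mapsto x-\eps sv$ from $\CC$ to $\TT^N$ has bounded multiplicity. So for $s\in S_t$, the set $\CC_s=\{v\in\CC:W_K(z_s)>V\}$ has measure $O(\eta_\eps K^N)$. For $v\in\CC\setminus\CC_s$, the quantity $A$ of (\ref{eq:A}) is $O(KV)$ at $z_s$. By Lemma \ref{lem:eq}(v),
\begin{equation}\label{eq:foot}
|M(z_s,v)-F|\les KVG=o(F)\qquad\mbox{for }s\in S_t,\ v\in\CC\setminus\CC_s .
\end{equation}

We now look at the point $(t,x)$ itself. Put $\tilde\mu=\mu-|u|^2/2$. On a fixed proportion of $\CC$, we have $\tilde\mu\,u\cdot v\ge0$ and $|u\cdot v|\ge K|u|/2$. There,
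$$|A|\ge|\tilde\mu|+\tfrac12K|u|\ge\tfrac14K\min(W_K,K),$$
as one sees by treating $|u|\ge K/2$ and $|u|<K/2$ separately. By Lemma \ref{lem:eq}(v) and the monotonicity of $\Gamma$, on the same set,
$$|M^\flat(t,x,v)-F|\gtrsim G\min(|A|,K^2)\gtrsim KG\min(W_K,K).$$
Suppose that $W_K>C_1V$ with $C_1$ large. Comparing with (\ref{eq:foot}), we find that for each $s\in S_t$, $\Delta_s\gtrsim KG\min(W_K,K)$ on a subset of $\CC$ of measure $\gtrsim K^N$. As $G\approx K^{-N-\alpha-2}$ on $\CC$, this gives
\begin{equation}\label{eq:tail1}
\DD\gtrsim K^{-\alpha}\min(W_K,K)^2 .
\end{equation}

Next, by Chebyshev's inequality, all $v\in\CC$ outside a set of measure $O(\eta_\eps K^N)$ satisfy $|\{s\in S_t:v\notin\CC_s\}|\ge1/4$. For these $v$, (\ref{eq:mild}) and (\ref{eq:foot}) give
\begin{equation}\label{eq:low}
f(t,x,v)\ge\tfrac18e^{-2}F\ge F/60 .
\end{equation}
Integrating in $v$, we get $\rho\gtrsim K^{-\alpha}$.

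It remains to bound $|u|^2$ when $\mu\le K^2$. Let $C_2$ be a large constant. If $|u|\le C_2K$, then (\ref{eq:tail1}) suffices. If $|u|>C_2K$, then for $v\in\CC$ we have $\Gamma^{-1}(M)=|v-u|^2/2-\mu\ge|u|^2/4$, and so $M\le F/120$. Where (\ref{eq:low}) holds, we also have $\Gamma^{-1}(f)\le CK^2\le|u|^2/8$. Thus $D\gtrsim F|u|^2$ on most of $\CC$, and $\DD\gtrsim K^{-\alpha}|u|^2$.
\end{proof}

We shall use the lemma with
\begin{equation}\label{eq:KV}
K=\eps^{a-1},\qquad V=\delta\eps^{-b},
\end{equation}
and we say that $(a,b)$ is admissible if this family is. Since $W_K>V$ implies $E\gtrsim\min(1,V^2)$, the entropy bound gives, for all $t$,
\begin{equation}\label{eq:cheb}
|\{x:W_K>V\}|\les\delta^2+\eps^{2b}.
\end{equation}
Further admissible pairs are obtained by iterating Lemma \ref{lem:tail}.

\begin{lemma}\label{lem:iter}
If $N\le3$, $0<a<b$ and $a+b<\alpha$, then $(a,b)$ is admissible.
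\end{lemma}
\begin{proof}
Choose an integer $n$ so large that $\tau=a/n$ satisfies $N\tau\le b-a$. Choose $\frac12(b-a)<g_0<g_1<\dots<g_n=b-a$. Let $a_i=i\tau$, $b_i=a_i+g_i$, and define $(K_i,V_i)$ by (\ref{eq:KV}). Then $K_i\to\infty$, $\eps K_i\le1$ and $V_i/K_i=\eps^{\alpha-a_i-b_i}\to0$. The pair $(a_0,b_0)$ is admissible by (\ref{eq:cheb}), since $\eps K_0=1$.

Assume that $(a_i,b_i)$ is admissible. If $W_{K_{i+1}}>V_{i+1}$, then
$$W_{K_i}>V':=\eps^\tau V_{i+1}=\delta\eps^{-a_i-g_{i+1}},$$
and $C_1V_i<V'<K_i$ for small $\eps$. By (\ref{eq:tail}),
$$\frac1{(\eps K_{i+1})^{N}}\int_{I_\eps}|\{W_{K_{i+1}}>V_{i+1}\}|\,dt\les\frac{\eps^{\alpha a_i}\delta^2}{\eps^{Na_{i+1}}V'^2}=\eps^{(\alpha+2-N)a_i+2g_{i+1}-N\tau}.$$
The exponent is positive, so $(a_{i+1},b_{i+1})$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Since $\int E\,dx\les\delta^2$ for all $t$, a set of times of vanishing measure contributes $o(\delta^2)$. We may therefore restrict to $t\in I_\eps$ each time we use Lemma \ref{lem:tail}. We split the domain according to the size of the density.

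\smallskip
\noindent{\it 1. Low and moderate densities.}
Take $b=(\alpha-1)/4$ and $a=b/N$. This pair is admissible by (\ref{eq:cheb}), in every dimension, and $V=\delta^{3/4}$. Fix $c_0\in(0,a\alpha/N)$. Where $\mu\le\eps^{-2c_0}$ and $|u|>\delta^{2/3}$, we have $\mu\le K^2$, $W_K>C_1V$ and $\rho\les\eps^{-Nc_0}$. So (\ref{eq:tail}) gives
\begin{equation}\label{eq:c1}
\iint_{\mu\le\eps^{-2c_0},\ |u|>\delta^{2/3}}\rho|u|^2\les\eps^{a\alpha-Nc_0}\delta^2+o(\delta^2)=o(\delta^2).
\end{equation}
The bound $\rho\gtrsim K^{-\alpha}$ and Lemma \ref{lem:eq}(i) also give
\begin{equation}\label{eq:vac}
-\mu\les K^2=o(\eps^{-2})\qquad\mbox{for }t\in I_\eps .
\end{equation}
Under (B1), $\mu$ is bounded from above, and we go directly to part 4. In parts 2 and 3 we assume (B2).

\smallskip
\noindent{\it 2. High densities.}
Let $l=\frac{N+2-2\alpha}{2N+2}$. We claim that there is $l'\in(l,1)$ such that
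\begin{equation}\label{eq:cond}
Nc<\alpha\min(\alpha-1+c,\ 1-c)\qquad\mbox{for all }c\in[0,l'] .
\end{equation}
It suffices to check that $(N-\alpha)l<\alpha(\alpha-1)$ and $(N+\alpha)l<\alpha$. The first inequality is equivalent to $\alpha(2\alpha+1)>N+2$. The second is equivalent to $2\alpha^2+3N\alpha>N(N+2)$. This holds for $N=2$ because $\alpha>1$, and for $N=3$ because (B2) implies $\alpha>4/3$.

Given $c\in[c_0,l']$, we use (\ref{eq:cond}) to choose $a$ and $b$ with
$$Nc/\alpha<a<1-c,\qquad a<b<\alpha-1+c .$$
Then $a+b<\alpha$, so $(a,b)$ is admissible by Lemma \ref{lem:iter}. If $\tau>0$ is small, then on $X=\{\eps^{-2(c-\tau)}\le\mu\le\eps^{-2(c+\tau)}\}$ we have, uniformly,
$$1\le\mu\le K^2,\qquad V^2=o(\mu),\qquad \rho\,(\eps K)^\alpha=o(1).$$
On $X\cap\{W_K\le C_1V\}$ this gives $\rho|u|^2=o(\rho\mu)=o(E)$. On the rest of $X$ we use (\ref{eq:tail}). Hence $\iint_X\rho|u|^2=o(\delta^2)$. Covering $[c_0,l']$ by finitely many intervals $(c-\tau,c+\tau)$ and adding (\ref{eq:c1}), we obtain
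\begin{equation}\label{eq:c2}
\iint_{\mu\le\eps^{-2l'},\ |u|>\delta^{2/3}}\rho|u|^2=o(\delta^2).
\end{equation}

\smallskip
\noindent{\it 3. Very high densities.}
Let $L=\eps^{-l}$, $L'=\eps^{-l'}$ and $s_0=(L/L')^{1/2}\to0$. The exponent $l$ was chosen so that $\delta^2\eps^{-N}=L^{2N+2}$. We show that
\begin{equation}\label{eq:c3}
\iint_{\mu>L'^2}E=o(\delta^2).
\end{equation}
The reason is that such regions are small enough to be dispersed in one free flight. Set
$$Z_1=\{\mu\le L^2,\ \mu+|u|^2/2>2L^2\},\qquad Z_2=\{\mu>L^2\}.$$
On $Z_1$ we have $|u|^2/2\ge\max(L^2,|\mu|)$, so $E\les\rho|u|^2$. By (\ref{eq:c2}), $\iint_{Z_1}E=o(\delta^2)$. Outside $Z_1\cup Z_2$, the inequality $|v-u|^2\ge|v|^2/2-|u|^2$ gives
$$M\le F_L:=\Gamma(|v|^2/4-2L^2),\qquad\mbox{with }\int F_L\,dv\les L^N,\quad\int|v|F_L\,dv\les L^{N+1}.$$
Let $M^\sharp=(M-2F)_+$, and use the notation $z_s$ for all $s\ge0$. By (\ref{eq:mild}), $f\le2F+F_L+f_1+f_2$, where
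\begin{align*}
f_1&=e^{-t/\theta}(f_0^\eps-2F)_+(x-tv/\delta,v)+\int_0^{t/\theta}\!e^{-s}\big[M^\sharp(\one_{Z_1}+\one_{s<s_0}\one_{Z_2})\big](z_s,v)\,ds,\\
f_2&=\int_0^{t/\theta}e^{-s}\one_{s\ge s_0}\big[M^\sharp\one_{Z_2}\big](z_s,v)\,ds .
\end{align*}
We have $0\le f_1\le f\le\Gamma_\infty$. By (\ref{eq:mom}),
\begin{equation}\label{eq:f12}
\int_0^T\!\!\iint|v|^2f_1\les(\theta+s_0)\delta^2+\iint_{Z_1}E=o(\delta^2),\qquad\int_0^T\!\!\iint|v|^2f_2\les\delta^2 .
\end{equation}

We now bound the density of $f_2$ pointwise. Since $M_{\mu,u}$ is bounded and decreases with $|v-u|$, its sum over any translate of the lattice $r\mathbb Z^N$ is $\les1+r^{-N}R(\mu)$. Each time slice $Z_2(t')$ satisfies $|Z_2(t')|\les\delta^2L^{-N-2}$ and $\int_{Z_2(t')}\rho\les\delta^2$. With $t'=t-\theta s$ and $s\ge s_0$, the change of variable $y=x-\eps sv$ therefore gives
\begin{align*}
\int[M\one_{Z_2}](z_s,v)\,dv&=(\eps s)^{-N}\int_{Z_2(t')}\sum_{k\in\mathbb Z^N}M\Big(t',y,\frac{x-y+2\pi k}{\eps s}\Big)dy\\
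&\les(\eps s_0)^{-N}\delta^2L^{-N-2}+\delta^2\ \les\ s_0^{-N}L^N=s_0^NL'^N .
\end{align*}
On $\{\mu>L'^2\}$ we have $\rho_f=\rho\gtrsim L'^N$, and so $\int(2F+F_L+f_2)\,dv=o(\rho)$. It follows that $\rho\le2\int f_1\,dv$. As $f_1$ is bounded, this implies
$$\pi\approx\rho^{1+2/N}\les\int|v|^2f_1\,dv .$$
On the same set, $\rho|u|\le\int|v|f\,dv$ and the Cauchy--Schwarz inequality give
$$\rho|u|^2\les\frac{L^{2N+2}}\rho+\int|v|^2f_1\,dv+o(1)\int|v|^2f_2\,dv ,$$
and $L^{2N+2}/\rho\les\rho^{1+2/N}$. Together with (\ref{eq:f12}), this proves (\ref{eq:c3}).

\smallskip
\noindent{\it 4. Conclusion.}
The bound on $\rho|u|^2\one_{|u|>\delta^{2/3}}$ follows from (\ref{eq:c1}) under (B1), and from (\ref{eq:c2}) and (\ref{eq:c3}) under (B2).

To bound $\omega E$, fix $\eta\in(0,1)$. The region $\{\zeta\le3\eta\}$ contributes $O(\eta^{\alpha-1}\delta^2)$. Elsewhere, either $|\mu|>\eta^2\eps^{-2}$, or $|u|>\eta/\eps\ge|\mu|^{1/2}$. The first region contributes $o(\delta^2)$, by (\ref{eq:vac}) for negative $\mu$, and by (B1) or (\ref{eq:c3}) for positive $\mu$. In the second region $E\les\rho|u|^2$, so it also contributes $o(\delta^2)$. We conclude by letting $\eta\to0$.
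\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Fix $r>0$, and use the variables (\ref{eq:resc}) with $\Omega=\{r\le|w|\le2r\}$. If both $z_0=(t,x)$ and $z_1=(t-\theta,x-w)$ belong to $\GG$, then $M^\flat=M$ at both points, and $\Delta_1=\gamma|m(z_0,w)-m(z_1,w)|$. On this set we use Lemma \ref{lem:flight}, the change of variables (\ref{eq:jac}), and (\ref{eq:m}). For each $w$, the remaining points $(t,x)$ form a set of measure $O(\delta)$, on which we use (\ref{eq:ui}). We obtain
$$\limsup_{\eps\to0}\int_{2\theta}^T\!\!\int_{\TT^N}\!\int_\Omega\big|w\cdot\big(U^\eps(t,x)-U^\eps(t-\theta,x-w)\big)\big|^2\frac{dw\,dx\,dt}{|w|^{N+\alpha+2}}\le C,$$
where $C$ does not depend on $r$. By Parseval's identity, the integral in $(x,w)$ is a constant times the sum over $k$ of
$$\int_\Omega\big|w\cdot\hat U^\eps_k(t)-e^{-ik\cdot w}\,w\cdot\hat U^\eps_k(t-\theta)\big|^2\frac{dw}{|w|^{N+\alpha+2}} .$$
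When we expand the square, the diagonal terms give $c\,r^{-\alpha}(|\hat U^\eps_k(t)|^2+|\hat U^\eps_k(t-\theta)|^2)$, with $c=c(N,\alpha)>0$. The cross term involves the matrix $\int_\Omega e^{ik\cdot w}\,w\otimes w\,|w|^{-N-\alpha-2}dw$, which tends to zero as $|k|\to\infty$ by the Riemann--Lebesgue lemma. So there is $n(r)$ such that, for $|k|>n(r)$, the expression above is at least $\frac c2r^{-\alpha}|\hat U_k^\eps(t)|^2$. Hence
$$\limsup_{\eps\to0}\int_0^T\|U^\eps-\Pi_nU^\eps\|^2dt\les r^\alpha\qquad\mbox{for }n\ge n(r).$$
Since $r$ is arbitrary, the lemma is proved.
\end{proof}

\appendix
\section{Equilibria and existence of solutions}

\begin{proof}[Proof of Lemma \ref{lem:eq}]
Let $n=(N+\alpha)/2>1$. By (A1) and (A2), $\Gamma(s)\approx(1+s_+)^{-n}$, $|\Gamma'|\les\Gamma^{1+1/n}$ and $G\approx F/\la v\ra^2$.

(i) For $\mu\le0$ we have $M_{\mu,0}\approx(\la\mu\ra+|v|^2)^{-n}$. For $\mu\ge0$ we have $F+\one_{|v|^2\le2\mu}\les M_{\mu,0}\les F+\one_{|v|^2\le4\mu}$. It remains to integrate, using $\alpha>1$ for the first moment.

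(ii) The bound on $\pi+|P|$ follows from (i), since $\alpha<2$. For $|\mu|\le1$, use $\pi'=\mu R'$. Next, write $\pi=\big|\int_0^\mu|R(\mu)-R(m)|\,dm\big|$. By (i), the integrand is at least $R(\mu)/2$ for $|m|\le c|\mu|$, if $c$ is small and $|\mu|$ is large. This gives the lower bound for large $|\mu|$, and the remaining range follows by continuity.

(iii) The convex function $z\mapsto h(z,v)-Az$ is minimal at $z=\Gamma(|v|^2/2-A)$. Its minimum is $-h^*(A,v)$, where $h^*(A,v)=\int_0^A\Gamma(|v|^2/2-y)\,dy$. The function $(m,u)\mapsto\int h^*(m+u\cdot v,v)\,dv$ vanishes at the origin and has gradient $R(m+|u|^2/2)\,(1,u)$. It therefore equals $P(m+|u|^2/2)$.

If $H[f]<\infty$, then $\la v\ra f$ is integrable by (\ref{eq:mom}), which relies only on (iv). For all $(\mu,u)$ we then get
$$H[f]\ge(\mu-|u|^2/2)\rho_f+u\cdot j_f-P(\mu),$$
with equality if $f=M_{\mu,u}$. In particular $H[M_{\mu,u}]=E$. The supremum $\bar E(\rho_f,j_f)$ of the right hand side is convex and lower semicontinuous. It equals $|j_f|^2/(2\rho_f)+\pi(R^{-1}(\rho_f))$ if $\rho_f>0$, and $+\infty$ otherwise. So $\rho_f>0$ and $M[f]$ is well defined. Since $\pi$ increases on $[0,\infty)$,
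\begin{equation}\label{eq:min}
H[M[f]]\le\bar E(\rho_f,j_f)\le H[f].
\end{equation}

(iv) We have $|(\Gamma^{-1})'(z)|\gtrsim z^{-1-1/n}$. For $y<z$, this gives
$$\Gamma^{-1}(y)-\Gamma^{-1}(z)\gtrsim y^{-1/n}(z-y)/z .$$
If $y\le2F(v)$, then $y^{-1/n}\gtrsim\la v\ra^2$. This proves the bound on $D$, and the bound on $h$ follows by integrating from $F$.

(v) The first statement follows from the continuity of $\Gamma'<0$ for bounded $v$, and from (A2) for large $v$. The second follows by integrating in $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Here $\eps$ is fixed. As in \cite{P}, we combine a fixed point argument with velocity averaging. Let $\mathcal K$ be the set of pairs $(\varrho,j)\in L^1((0,1)\times\TT^N)$ such that $\int\bar E(\varrho,j)\,dx\le\HH(f_0)$ for almost all $t$. It is nonempty, closed and convex. Given $(\varrho,j)\in\mathcal K$, define $M$ by (\ref{eq:M}) with these moments, and then $f$ by the right hand side of (\ref{eq:mild}). By (\ref{eq:min}) and Jensen's inequality, $\HH(f(t))\le\HH(f_0)$ for all $t$. So $\Phi(\varrho,j)=(\rho_f,j_f)$ maps $\mathcal K$ into itself. By (\ref{eq:mom}), uniformly on $\mathcal K$,
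\begin{equation}\label{eq:tight}
\int_{\TT^N}\int_{|v|>r}\la v\ra(f+M)\,dv\,dx\les r^{1-\alpha}+\HH(f_0)/r\qquad\mbox{for }r\ge1 .
\end{equation}

If a sequence converges in $\mathcal K$, then the corresponding functions $M$ are bounded and converge almost everywhere along a subsequence. By (\ref{eq:tight}) they converge in $L^1(\la v\ra\,dv\,dx\,dt)$, and so do the functions $f$. Thus $\Phi$ is continuous.

The averaging lemma of \cite{GLPS} states that if $f$ and $(\theta\pa_t+\eps v\cdot\na_x)f$ are bounded in $L^2_{loc}$, then $\int f\psi\,dv$ is bounded in $H^{1/2}_{loc}$ for every $\psi\in C_c^\infty(\RR^N)$. Here both functions are bounded by $\Gamma_\infty$. With (\ref{eq:tight}), it follows that $\Phi(\mathcal K)$ is relatively compact in $L^1$. Schauder's theorem gives a solution on $[0,1]$. Since $\HH(f(1))\le\HH(f_0)$, the construction can be repeated, and we get a global solution.

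Now let $f$ be any solution. Along almost every characteristic, $f$ is absolutely continuous and takes values in $(0,\Gamma_\infty)$ for $t>0$. Since $\pa_zh(M,v)=A$, the chain rule gives
\begin{equation}\label{eq:chain}
(\theta\pa_t+\eps v\cdot\na_x)\,h(f,v)=-D+A\,(M-f).
\end{equation}
We check that the last term is integrable. Let $r=1+|u|+|\mu|^{1/2}$, so that $|A|\les r^2+r|v|$. By Lemma \ref{lem:eq} and (\ref{eq:min}), $r^{-\alpha}\les\rho_f$ and $r^2\rho_f\les1+H[f]$. Splitting the integral at $|v|=r$ and using (\ref{eq:mom}), we find
$$\int|A|(M+f)\,dv\les r^2\rho_f+r^{2-\alpha}+H[f]\les1+H[f].$$
We may therefore integrate (\ref{eq:chain}) over $(0,t)\times\TT^N\times\RR^N$. Since $\int A(M-f)\,dv=-(\rho_f-\rho)(\mu+|u|^2/2)$, we obtain (\ref{eq:H}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Aceves-S\'anchez, A. Mellet, Anomalous diffusion limit for a linear Boltzmann equation with external force field, {\it Math. Models Methods Appl. Sci.} 27 (2017).

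\bibitem{BGL} C. Bardos, F. Golse, C.D. Levermore, Fluid dynamic limits of kinetic equations II. Convergence proofs for the Boltzmann equation, {\it Comm. Pure Appl. Math.} 46 (1993), 667--753.

\bibitem{BMP} N. Ben Abdallah, A. Mellet, M. Puel, Anomalous diffusion limit for kinetic equations with degenerate collision frequency, {\it Math. Models Methods Appl. Sci.} 21 (2011).

\bibitem{Bou} F. Bouchut, Construction of BGK models with a family of kinetic entropies for a given system of conservation laws, {\it J. Stat. Phys.} 95 (1999), 113--170.

\bibitem{BKM} E. Bouin, L. Kanzler, C. Mouhot, Quantitative fluid approximation in fractional regimes of transport equations with more invariants, arXiv:2405.05943.

\bibitem{BM} E. Bouin, C. Mouhot, Quantitative fluid approximation in transport theory: a unified approach, {\it Probab. Math. Phys.} 3 (2022).

\bibitem{CMP} L. Cesbron, A. Mellet, M. Puel, Fractional diffusion limit of a kinetic equation with diffusive boundary conditions in the upper-half space, {\it Arch. Ration. Mech. Anal.} 235 (2020).

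\bibitem{CDD} M. Colombo, C. De Lellis, L. De Rosa, Ill-posedness of Leray solutions for the hypodissipative Navier--Stokes equations, {\it Comm. Math. Phys.} 362 (2018), 659--688.

\bibitem{DMOS} J. Dolbeault, P. Markowich, D. Oelz, C. Schmeiser, Non linear diffusions as limit of kinetic equations with relaxation collision kernels, {\it Arch. Ration. Mech. Anal.} 186 (2007), 133--158.

\bibitem{EC} B. Epps, B. Cushman-Roisin, Turbulence modeling via the fractional Laplacian, arXiv:1803.05286.

\bibitem{Ger} P. Gervais, Incompressible Navier--Stokes limit of non-bilinear kinetic equations and application to the BGK, nonlinear Fokker--Planck and Boltzmann--Fermi--Dirac equations, arXiv:2607.18939.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, {\it J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{GS} F. Golse, L. Saint-Raymond, The Navier--Stokes limit of the Boltzmann equation for bounded collision kernels, {\it Invent. Math.} 155 (2004), 81--161.

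\bibitem{HM} S. Hittmeir, S. Merino-Aceituno, Kinetic derivation of fractional Stokes and Stokes--Fourier systems, {\it Kinet. Relat. Models} 9 (2016); arXiv:1408.6400.

\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, Limit theorems for additive functionals of a Markov chain, {\it Ann. Appl. Probab.} 19 (2009), 2270--2300.

\bibitem{LM} P.-L. Lions, N. Masmoudi, Une approche locale de la limite incompressible, {\it C. R. Acad. Sci. Paris S\'er. I} 329 (1999), 387--392.

\bibitem{M} A. Mellet, Fractional diffusion limit for collisional kinetic equations: a moments method, {\it Indiana Univ. Math. J.} 59 (2010), 1333--1360.

\bibitem{MMM} A. Mellet, S. Mischler, C. Mouhot, Fractional diffusion limit for collisional kinetic equations, {\it Arch. Ration. Mech. Anal.} 199 (2011), 493--525.

\bibitem{P} B. Perthame, Global existence to the BGK model of Boltzmann equation, {\it J. Differential Equations} 82 (1989), 191--205.

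\bibitem{SR} L. Saint-Raymond, From the BGK model to the Navier--Stokes equations, {\it Ann. Sci. \'Ecole Norm. Sup.} 36 (2003), 271--317.

\bibitem{SR2} L. Saint-Raymond, {\it Hydrodynamic Limits of the Boltzmann Equation}, Lecture Notes in Mathematics 1971, Springer, 2009.

\end{thebibliography}
\end{document}
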